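\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}

\def\co{\colon\thinspace}
\newcommand{\AAA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\renewcommand{\SS}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\mathrm d}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The monodromy bundle of vertically convex contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buck, Schmidt and Zehmisch determined,
in dimensions three and five,
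the homotopy type of the space of contact forms on the ball
that are standard near the boundary
and have no trapped Reeb orbits.
We give a short proof of their theorems,
including the equivariant product splitting
and the version for a fixed contact structure.

A linear interpolation formula shows that the monodromy map
is a principal bundle
over an open set of symplectomorphisms.
A dilation shows that this set is contractible.
From the theorems of Smale and Gromov
we need only the statement
that the symplectomorphism group is contractible.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Smale \cite{sm59} contracted the diffeomorphism group of the disc
by trading diffeomorphisms for vector fields
all of whose trajectories cross the disc.
Buck, Schmidt and Zehmisch \cite{bsz}
recently carried this idea over to Reeb vector fields.
The purpose of this note is to give a short proof
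of their main results.

Write $(b,v)$, with $v=(\bfx,\bfy)$,
for the points of $\R\times\R^{2n}$, $n\geq1$, and set
\[
\alpha_{\st}:=\rmd b+\lambda
\,,\qquad
\lambda:=\tfrac12(\bfx\rmd\bfy-\bfy\rmd\bfx)
\,,\qquad
\xi:=\ker\alpha_{\st}
\,.
\]
Let $B\subset\R^{2n+1}$ and $V\subset\R^{2n}$
be the open unit balls.
Consider a contact form $\alpha$ on $\R^{2n+1}$
such that $\alpha-\alpha_{\st}$ has compact support in $B$.
A Reeb orbit of $\alpha$ is {\bf trapped}
if $B$ contains one of its forward or backward half-orbits.
If there is no such orbit,
$\alpha$ is {\bf vertically convex}.

This setting goes back to Eliashberg and Hofer \cite{eh94},
who showed that in dimension three
a trapped orbit forces a periodic one.
In higher dimensions it does not \cite{grz14}.
Eliashberg and Hofer also announced
that the space of vertically convex forms on the $3$-ball
is contractible;
see \cite[p.~1305]{eh94}
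and the discussion in \cite[Section~1]{bsz},
where this assertion is proved.

Let $\AAA=\AAA^{2n+1}$ be the space of vertically convex forms
and $\DD=\DD^{2n+1}$ the group of diffeomorphisms
with compact support in $B$.
It acts on $\AAA$ by push-forward.
The forms with kernel $\xi$
and the diffeomorphisms preserving $\xi$
make up $\AAA_{\xi}\subset\AAA$ and $\DD_{\xi}\subset\DD$.
As in \cite[Section~2.3]{bsz},
all these spaces carry the topology
of uniform convergence of all derivatives.
The following statement combines
Theorems~1 and~2 of \cite{bsz}.

\begin{thmintr}[Buck--Schmidt--Zehmisch]
\label{thmintr:types}
The spaces $\AAA^3$ and $\AAA^3_{\xi}$ are contractible, and
\[
\AAA^5\simeq\DD^5
\,,\qquad
\AAA^5_{\xi}\simeq\DD^5_{\xi}
\,.
\]
The space $\AAA^5$ is connected.
\end{thmintr}

Following the Reeb flow across $B$
assigns to each $\alpha\in\AAA$ its {\bf monodromy},
an element of the group $\SS$ of symplectomorphisms
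with compact support in $V$.
Theorem~\ref{thmintr:types} is a consequence
of the next result,
which for the round ball is
\cite[Corollaries~5.3.5 and~5.3.6]{bsz}.

\begin{thmintr}[Buck--Schmidt--Zehmisch]
\label{thmintr:splitting}
Let $n=1,2$.
The monodromy identifies $\AAA/\DD$
with a contractible open neighbourhood $\MM$
of the identity in $\SS$.
There is a $\DD$-equivariant homeomorphism
\[
\DD\times\MM\lra\AAA
\qquad\text{with}\qquad
(u,\id)\longmapsto u_*\alpha_{\st}
\,.
\]
The orbit of $\alpha_{\st}$
is a strong deformation retract of $\AAA$,
and the orbit map $\DD\ra\AAA$ is a homotopy equivalence.
The same holds for the action of $\DD_{\xi}$ on $\AAA_{\xi}$.
\end{thmintr}

In \cite{bsz} the set $\MM$ is described
by a so-called shape inequality,
and a global section of $\AAA\ra\MM$ is built
by lifting the paths of a contraction of $\SS$
to contact isotopies.
The contraction then has to be differentiable in time,
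which requires an inspection
of the proofs of Smale and Gromov.
Its paths have to be corrected by potential well loops
so that they obey the shape inequality.
A separate analysis at the equator of the ball
shows that the inequality is an open condition.

Our proof needs none of these steps.
It rests on two observations.
\begin{enumerate}
\item
Adding a cut-off multiple of $g-g_0$ to a flow-box chart
changes its monodromy from $g_0$ to any nearby $g$.
Hence $\MM$ is open
and $\AAA\ra\MM$ is a principal bundle,
in every dimension.
\item
If $\SS$ is connected, it is generated by $\MM$,
and a product of monodromies is again a monodromy
once it has been dilated enough.
Hence $\MM$ is contractible if $\SS$ is.
\end{enumerate}
A principal bundle over a contractible metrisable space is trivial,
and Theorem~\ref{thmintr:splitting} follows.

Several ingredients are borrowed.
The flow-box chart comes from \cite[Theorem~2]{eh94}
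and \cite[Proposition~3.1.1]{bsz}.
Observation~(1) adapts the local triviality theorem
for spaces of embeddings
of Palais \cite{pal60} and Cerf \cite{cer61},
in the spirit of Lima's short proof \cite{lim63}.
The dilation is the contact Alexander trick
\cite[Section~2.6.2]{gei08},
which also enters the contraction in
\cite[Sections~4.5 and~4.6]{bsz}.
The retraction obtained from Gray's theorem
and the passage from Theorem~\ref{thmintr:splitting}
to Theorem~\ref{thmintr:types}
follow \cite[Section~6.2]{bsz}.
No result of \cite{bsz} is assumed.
The theorems on groups of diffeomorphisms that we quote
are the ones used there as well;
they are stated in Section~\ref{subsec:input}.
We treat the round ball only,
and not the more general shapes of \cite{bsz,efz}.


\section{Straightening the Reeb flow}
\label{sec:straight}


\subsection{Conventions}
\label{subsec:conventions}

Forms and diffeomorphisms on $\R^{2n+1}$ are given
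the compact-open $C^{\infty}$-topology.
It makes the diffeomorphisms a metrisable topological group
and induces the topology fixed above on $\AAA$ and $\DD$.
Supports are allowed to approach $\partial B$
along a convergent sequence.
We write $\|\,.\,\|_k$ for the $C^k$-norm
taken over the whole space.

Let $\varphi$ be a symplectomorphism of $(\R^{2n},\rmd\lambda)$
with compact support in $V$.
The complement of a round ball in $\R^{2n}$ is connected,
so the closed form $\lambda-\varphi^*\lambda$
has a unique primitive $f$ with compact support in $V$.
It is found by integrating from a fixed point of $\partial V$
and thus depends continuously on $\varphi$.
The diffeomorphism
\[
g(b,v):=\big(b+f(v),\varphi(v)\big)
\]
preserves $\alpha_{\st}$
and is the identity on $\{|v|>r\}$ for some $r<1$.
Conversely,
a diffeomorphism with these two properties
preserves the Reeb vector field $\partial_b$
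and is therefore of this form.
From now on we regard $\SS$
as the topological group of these maps $g$.
Note that $g-\id$ is a function of $v$ alone
with compact support in $V$.


\subsection{Straightening maps}
\label{subsec:straightmaps}

The complement of $B$ is the union of the closed sets
\[
E_{\pm}:=\big\{(b,v)\notin B\mid\pm b\geq0\big\}
\,.
\]
A {\bf straightening map}
is a diffeomorphism $\Theta$ of $\R^{2n+1}$ such that
\[
\Theta=\id\ \text{ near }E_-
\qquad\text{and}\qquad
\Theta=g\ \text{ near }E_+
\]
for some $g\in\SS$.
This $g$ is given by
\begin{equation}
\label{eq:monodromy}
g(b,v)=\Theta(1,v)+(b-1,0)
\,.
\end{equation}
We call it the {\bf monodromy} $\mu(\Theta)$.
(The monodromy in \cite{bsz} is its inverse.)
Let $\FF$ be the space of straightening maps
and $\FF_{\xi}$ the subspace of those that preserve $\xi$.
By \eqref{eq:monodromy},
the map $\mu\co\FF\ra\SS$ is continuous.

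\begin{lem}[Flow box]
\label{lem:flowbox}
The map $\Theta\mapsto\Theta^*\alpha_{\st}$
is a homeomorphism $\FF\ra\AAA$
that takes $\FF_{\xi}$ onto $\AAA_{\xi}$.
\end{lem}

\begin{proof}
For $\Theta\in\FF$,
the form $\Theta^*\alpha_{\st}$ equals $\alpha_{\st}$
near the complement of $B$.
Its Reeb orbits are the preimages of the vertical lines,
so none is trapped.

Conversely, let $\alpha\in\AAA$
have Reeb vector field $R$ and Reeb flow $\psi_t$.
Every orbit meets each of the hyperplanes $\{b=\pm1\}$
exactly once:
at least once because it is not trapped
and is vertical outside $B$,
at most once because $R=\partial_b$ along these hyperplanes.
Hence
\[
\Phi(b,v):=\psi_{b+1}(-1,v)
\]
is a bijection.
The forms $\Phi^*\alpha$ and $\alpha_{\st}$
agree at all points of $\{b=-1\}$,
where $\Phi$ and its differential are the identity.
Both are invariant under vertical translations,
so they are equal.
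In particular $\Phi$ is a diffeomorphism,
and $\Theta:=\Phi^{-1}$ satisfies
$\Theta^*\alpha_{\st}=\alpha$ and $\Theta_*R=\partial_b$.

To see that $\Theta\in\FF$,
define $g$ by \eqref{eq:monodromy}.
Choose $r<1$ such that $\alpha=\alpha_{\st}$
outside the closed ball of radius $r$.
The set
\[
W_{\pm}:=\{|v|>r\}\cup\{b^2+|v|^2>r^2,\ \pm b>0\}
\]
is a neighbourhood of $E_{\pm}$,
and each of its points is joined to $\{b=\pm1\}$
by a vertical segment along which $R=\partial_b$.
Thus $\Theta=\id$ on $W_-$ and $\Theta=g$ on $W_+$.
It follows that $g=\id$ on $\{|v|>r\}$,
and that $g^*\alpha_{\st}=\alpha_{\st}$ holds on $W_+$
and hence, by translation invariance, everywhere.
Moreover, $g$ is bijective,
since $\Theta(\{b=1\})$ meets each vertical line exactly once.
So $g\in\SS$.

The inverse of any straightening map
that pulls $\alpha_{\st}$ back to $\alpha$
fixes $\{b=-1\}$ pointwise and sends $\partial_b$ to $R$,
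so it equals $\Phi$.
Finally, $\Phi$ depends continuously on $\alpha$,
because flows depend continuously on their vector fields.
\end{proof}

Under this homeomorphism
the action $\alpha\mapsto u_*\alpha$ of $\DD$
becomes $\Theta\mapsto\Theta\circ u^{-1}$,
which is free.
Two straightening maps have the same monodromy
exactly if they agree near the complement of $B$, that is,
\begin{equation}
\label{eq:fibres}
\mu(\Theta)=\mu(\Theta')
\quad\Longleftrightarrow\quad
\Theta^{-1}\circ\Theta'\in\DD
\,.
\end{equation}
So the fibres of $\mu$ are the $\DD$-orbits,
and those of $\mu|_{\FF_{\xi}}$ are the $\DD_{\xi}$-orbits.
The fibres over the identity are $\DD$ and $\DD_{\xi}$ themselves.


\subsection{Gray retraction}
\label{subsec:gray}

The case of a fixed contact structure
is reduced to the general one as follows.

\begin{lem}[Gray retraction]
\label{lem:gray}
There are an open neighbourhood $\UU$ of $\FF_{\xi}$ in $\FF$
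and a retraction $\Gamma\co\UU\ra\FF_{\xi}$
with $\mu\circ\Gamma=\mu$.
\end{lem}

\begin{proof}
Let $\UU$ consist of all $\Theta\in\FF$ for which
$\alpha_t:=(1-t)\alpha_{\st}+t\,\Theta^*\alpha_{\st}$
is a contact form for every $t\in[0,1]$.
This condition has to be checked only on $\bar B\times[0,1]$,
so it is open.
For $\Theta\in\UU$ define $X_t\in\ker\alpha_t$ by
\[
\iota_{X_t}\rmd\alpha_t=-\dot\alpha_t
\quad\text{on }\ker\alpha_t
\,.
\]
The field $X_t$ vanishes off the support of $\alpha_1-\alpha_0$.
Its time-$1$ map $u_{\Theta}$ therefore lies in $\DD$.
It depends continuously on $\Theta$,
and $\ker u_{\Theta}^*\alpha_1=\xi$
by the usual proof of Gray's theorem
\cite[Theorem~2.2.2]{gei08}.
Set $\Gamma(\Theta):=\Theta\circ u_{\Theta}$.
If $\Theta\in\FF_{\xi}$,
each $\alpha_t$ is a positive function times $\alpha_{\st}$.
Then $\Theta\in\UU$ and $X_t=0$,
so that $\Gamma(\Theta)=\Theta$.
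\end{proof}


\section{The monodromy bundle}
\label{sec:bundle}

We define the {\bf monodromy spaces} as the images
\[
\MM:=\mu(\FF)
\qquad\text{and}\qquad
\MM_{\xi}:=\mu(\FF_{\xi})
\,,
\]
so that $\id\in\MM_{\xi}\subset\MM\subset\SS$.
In this section $n\geq1$ is arbitrary.


\subsection{Local sections}
\label{subsec:sections}

Fix a smooth function $\beta\co\R\ra[0,1]$
that is $0$ on $(-\infty,-\frac12]$ and $1$ on $[\frac12,\infty)$.
On $\R\times V$ set
\[
q(v):=1-|v|^2
\,,\qquad
\chi(b,v):=\beta\big(b/q(v)\big)
\,.
\]
On $E_{\pm}\cap(\R\times V)$ we have $\pm b\geq\sqrt q\geq q$.
So, within $\R\times V$,
the function $\chi$ is $0$ near $E_-$ and $1$ near $E_+$.

If $w=w(v)$ is a smooth map with compact support in $V$,
then $\chi w$ extends by zero to a smooth map on $\R^{2n+1}$, and
\begin{equation}
\label{eq:estimate}
\|\chi w\|_k\leq C_k\|w\|_k
\end{equation}
with constants $C_k$ independent of $w$.
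Indeed,
the derivatives of $\chi$ of order $i\geq1$
vanish unless $|b|\leq q$,
and so are bounded by a constant times $q^{-i}$.
On the other hand,
$w$ vanishes to infinite order
at the nearest point of $\partial V$,
whose distance from $v$ is at most $q(v)$.
By Taylor's formula,
its derivatives of order at most $k-i$
are bounded by a constant times $q^i\|w\|_k$.
The Leibniz rule gives \eqref{eq:estimate}.

\begin{prop}[Local triviality]
\label{prop:bundle}
The sets $\MM$ and $\MM_{\xi}$ are open in $\SS$.
The maps $\mu\co\FF\ra\MM$ and $\mu\co\FF_{\xi}\ra\MM_{\xi}$
are principal bundles with groups $\DD$ and $\DD_{\xi}$.
\end{prop}

\begin{proof}
Let $\Theta_0\in\FF$ and $g_0:=\mu(\Theta_0)$.
For $g\in\SS$ put $w:=g-g_0$
and define a smooth map $\R^{2n+1}\ra\R^{2n+1}$ by
\[
\sigma(g):=\Theta_0+\chi w
\,.
\]
It equals $\id$ near $E_-$ and $g$ near $E_+$.
Over $V$ this is due to the values of $\chi$,
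and near $\{|v|\geq1\}$ to the vanishing of $w$.
By \eqref{eq:estimate} it depends continuously on $g$.

The differential of $\Theta_0^{-1}$ is bounded,
since outside a compact set
$\Theta_0$ agrees locally with $\id$ or $g_0$.
For $g$ near $g_0$ it follows from \eqref{eq:estimate}
that the last term in
\[
\sigma(g)\circ\Theta_0^{-1}=\id+(\chi w)\circ\Theta_0^{-1}
\]
has Lipschitz constant less than $1$.
Then $\sigma(g)$ is a diffeomorphism,
and so it is a straightening map with monodromy $g$.

Thus $\sigma$ is a section of $\mu$
over an open neighbourhood $\OO$ of $g_0$ in $\SS$.
By \eqref{eq:fibres}, the map
\begin{equation}
\label{eq:triv}
\DD\times\OO\lra\mu^{-1}(\OO)
\,,\qquad
(u,g)\longmapsto\sigma(g)\circ u^{-1}
\,,
\end{equation}
is an equivariant homeomorphism with inverse
$\Theta\mapsto
\big(\Theta^{-1}\circ\sigma(\mu(\Theta)),\mu(\Theta)\big)$.

If $\Theta_0\in\FF_{\xi}$,
shrink $\OO$ until $\sigma(\OO)\subset\UU$
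and use the section $\Gamma\circ\sigma$ instead.
\end{proof}


\subsection{Dilation}
\label{subsec:dilation}

For $s\in(0,1]$
and a diffeomorphism $\Theta$ of $\R^{2n+1}$ set
\[
\delta_s(b,v):=(s^2b,sv)
\,,\qquad
a_s(\Theta):=\delta_s\circ\Theta\circ\delta_s^{-1}
\,.
\]
This is continuous in $(s,\Theta)$,
and $a_s\circ a_t=a_{st}$.
We have $\delta_s^*\alpha_{\st}=s^2\alpha_{\st}$
and $\delta_s^{-1}(E_{\pm})\subset E_{\pm}$.
Hence $a_s$ maps each of $\SS$, $\FF$ and $\FF_{\xi}$ into itself
and commutes with $\mu$.
In particular,
it maps each of $\MM$ and $\MM_{\xi}$ into itself.

\begin{lem}[Absorption]
\label{lem:absorb}
If $\SS$ is connected,
there is a continuous function $\varepsilon\co\SS\ra(0,1]$
such that $a_{\varepsilon(g)}(g)\in\MM_{\xi}$ for all $g\in\SS$.
\end{lem}

\begin{proof}
Let $g\in\SS$.
Since $\MM_{\xi}$ is a neighbourhood of the identity
in a connected group,
$g$ is a finite product
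$\mu(\Theta_1)\circ\dots\circ\mu(\Theta_k)$
with $\Theta_i\in\FF_{\xi}$.
Consider the contactomorphism
$\Theta:=\Theta_1\circ\dots\circ\Theta_k$.
Each $\mu(\Theta_i)$ changes the $b$-coordinate
by a bounded amount.
So for large $L$ we have $\Theta=g$ on $\{b\geq L\}$,
while $\Theta=\id$ on $\{b\leq-L\}\cup\{|v|\geq1\}$.
Therefore
\[
a_s(\Theta)=
\begin{cases}
\id&\text{on }\{b\leq-s^2L\}\cup\{|v|\geq s\}\,,\\
a_s(g)&\text{on }\{b\geq s^2L\}\cup\{|v|\geq s\}\,.
\end{cases}
\]
Take $s$ so small
that the cylinder $\{|b|\leq s^2L,\ |v|\leq s\}$ lies in $B$.
Then these two sets are neighbourhoods of $E_-$ and $E_+$.
Hence $a_s(\Theta)\in\FF_{\xi}$ and $a_s(g)\in\MM_{\xi}$.

We have shown that the open sets
$\OO_s:=\{g\in\SS\mid a_s(g)\in\MM_{\xi}\}$ cover $\SS$.
They grow as $s$ decreases.
Choose a locally finite partition of unity $(\rho_j)$
on the metrisable space $\SS$,
with $\rho_j$ supported in $\OO_{s_j}$,
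and put $\varepsilon:=\sum_js_j\rho_j$.
Then $\varepsilon(g)\leq s_j$ for some $j$ with $\rho_j(g)>0$,
so that $g\in\OO_{s_j}\subset\OO_{\varepsilon(g)}$.
\end{proof}

\begin{prop}[Contraction]
\label{prop:contract}
If $\SS$ is contractible,
then $\{\id\}$ is a strong deformation retract
of $\MM$ and of $\MM_{\xi}$.
\end{prop}

\begin{proof}
Let $c_t\co\SS\ra\SS$ be a homotopy
from the identity map to a constant map.
After replacing $c_t(g)$ by $c_t(g)\circ c_t(\id)^{-1}$
we have $c_t(\id)=\id$ and $c_1(g)=\id$.
Now run the two homotopies
\[
g\longmapsto a_{1-t+t\varepsilon(g)}(g)
\qquad\text{and}\qquad
g\longmapsto a_{\varepsilon(c_t(g))}\big(c_t(g)\big)
\,,\qquad t\in[0,1]
\,,
\]
one after the other.
The first preserves $\MM$ and $\MM_{\xi}$,
and the second takes values in $\MM_{\xi}$.
Both fix $\id$.
\end{proof}


\section{Homotopy types}
\label{sec:types}


\subsection{Quoted results}
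\label{subsec:input}

We use three facts about groups of diffeomorphisms.
\begin{enumerate}
\item[(a)]
The group $\SS$ is contractible for $n=1,2$.
For $n=1$ this is \cite[Theorem~1.8]{agz22},
a consequence of \cite{sm59}.
For $n=2$, Gromov \cite{grom85} showed
that the group of symplectomorphisms of $\R^4$
with support in the closed unit ball is contractible;
see \cite[Theorem~9.5.2]{mcsa12}.
Conjugation by $v\mapsto sv$, $s\in[\frac12,1]$,
deforms that group into $\SS$ and keeps $\SS$ inside itself,
so the two groups are homotopy equivalent.
\item[(b)]
For $k\geq0$,
every continuous $S^k$-family of diffeomorphisms of $\R^3$
with supports in a common compact set
extends to such a family over the disc $D^{k+1}$
(Hatcher \cite{hat83}).
The same is true for contactomorphisms of $(\R^3,\xi)$
(Eliashberg--Mishachev
\cite[Theorem~1.1 and the discussion following it]{em}).
\item[(c)]
The group $\DD^5$ is path-connected.
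Its components correspond to the oriented homotopy $6$-spheres
by Cerf \cite{cer70},
and there is only one of these
by Kervaire--Milnor \cite{km63}.
\end{enumerate}
As in \cite{bsz},
the preprint \cite{em} is needed only
for the contractibility of $\AAA^3_{\xi}$.
We also use two facts from general topology.
\begin{enumerate}
\item[(d)]
A principal bundle over a contractible paracompact space
is trivial \cite{dold63}.
\item[(e)]
An open subset of a metrisable locally convex vector space
has the homotopy type of a CW complex \cite{mil59,pal66}.
\end{enumerate}


\subsection{Proofs of the theorems}
\label{subsec:proofs}

Only (a) and (d) are needed for the splitting.

\begin{proof}[{\bf Proof of Theorem \ref{thmintr:splitting}}]
By Lemma~\ref{lem:flowbox} and Proposition~\ref{prop:bundle},
the monodromy makes $\AAA\cong\FF$ a principal $\DD$-bundle
over the open set $\MM\subset\SS$.
In particular $\AAA/\DD\cong\MM$.
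The base is metrisable,
and it is contractible by (a) and Proposition~\ref{prop:contract}.
So by (d) there is a global section $\sigma\co\MM\ra\FF$.
Replacing $\sigma(g)$ by $\sigma(g)\circ\sigma(\id)^{-1}$,
we may assume that $\sigma(\id)=\id$.
Then \eqref{eq:triv} with $\OO=\MM$
gives the equivariant homeomorphism
\[
\DD\times\MM\lra\AAA
\,,\qquad
(u,g)\longmapsto u_*\big(\sigma(g)^*\alpha_{\st}\big)
\,,
\]
whose restriction to $\DD\times\{\id\}$ is the orbit map.
By Proposition~\ref{prop:contract},
$\DD\times\{\id\}$ is a strong deformation retract
of $\DD\times\MM$.
The same argument applies to the bundle
$\AAA_{\xi}\cong\FF_{\xi}\ra\MM_{\xi}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmintr:types}}]
Theorem~\ref{thmintr:splitting} gives
$\AAA\simeq\DD$ and $\AAA_{\xi}\simeq\DD_{\xi}$ for $n=1,2$.
Together with (c) this settles dimension five.
Let $n=1$, and let $\GG$ be $\DD$ or $\DD_{\xi}$.
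We have to show that $\GG$ is contractible.

Extend a given map $\gamma\co S^k\ra\GG$ over $D^{k+1}$ as in (b).
For small $s$, the dilation $a_s$ moves this extension into $\GG$.
The maps $a_t\circ\gamma$, $t\in[s,1]$, form a homotopy in $\GG$.
So $\gamma$ is null-homotopic,
and $\GG$ is weakly contractible.

The map $u\mapsto u-\id$ identifies $\DD$
with an open subset of $C_c^{\infty}(B,\R^3)$,
topologised by the norms $\|\,.\,\|_k$,
and $\Gamma$ retracts the open set $\UU\cap\DD$ onto $\DD_{\xi}$.
So by (e), in both cases,
$\GG$ is a retract of a space of CW homotopy type.
Any map from such a space to a weakly contractible space
is null-homotopic.
This applies to the retraction,
and hence to its restriction,
the identity map of $\GG$.
\end{proof}


\subsection{The shape inequality}
\label{subsec:shape}

Both theorems are now proved,
without a description of $\MM$.
For comparison with \cite{bsz} we add one.
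Set
\[
Z_{\pm}:=E_{\pm}\cap(\R\times V)=\{\pm b\geq\sqrt q\}
\,.
\]
If $g^{-1}=(b+f,\varphi)$,
the condition $g(Z_+)\cap Z_-=\emptyset$ reads
\[
-\sqrt q<\varphi^*\sqrt q-f
\quad\text{on }V
\,,
\]
which is the shape inequality of \cite{bsz}.

\begin{prop}[Image of the monodromy]
\label{prop:shape}
If $\SS$ is connected, in particular for $n=1,2$, then
\[
\MM_{\xi}=\MM=
\big\{g\in\SS\mid g(Z_+)\cap Z_-=\emptyset\big\}
\,.
\]
\end{prop}

\begin{proof}
The condition holds on $\MM$
because straightening maps are injective.
Suppose that it holds for $g\in\SS$.
Then it holds for every $g_s:=a_s(g)$,
since $g_s=\id$ on $\{|v|\geq s\}$
and $\delta_s^{-1}$ maps $Z_{\pm}\cap\{|v|<s\}$ into $Z_{\pm}$.
By Lemma~\ref{lem:absorb},
$g_{s_0}=\mu(\Theta)$ for some $s_0$
and some $\Theta\in\FF_{\xi}$.

We now cut off a contact Hamiltonian,
as in \cite[Lemma~4.3.1]{bsz}.
The path $g_s$, $s\in[s_0,1]$,
is generated by contact Hamiltonians $H_s=H_s(v)$
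supported in a fixed compact set $K\subset V$.
Choose a smooth function $\eta_s(b,v)$
on $[s_0,1]\times\R\times V$
that is $0$ near $[s_0,1]\times Z_-$
and $1$ near the disjoint closed set
$\bigcup_s\{s\}\times g_s(Z_+)$.
Over $K$ it is $0$ for $b\ll0$ and $1$ for $b\gg0$.
The contact vector field of $\eta_sH_s$ is therefore bounded,
and it generates a contact isotopy $\Psi_s$
with $\Psi_{s_0}=\id$.
By the choice of $\eta_s$,
we have $\Psi_1=\id$ near $E_-$
and $\Psi_1\circ g_{s_0}=g$ near $E_+$.
So $\Psi_1\circ\Theta$ lies in $\FF_{\xi}$
and has monodromy $g$.
\end{proof}


\end{document}
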